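\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\LL{\mathcal{L}}
\def\KK{\mathcal{K}}
\def\OO{\mathcal{O}}
\def\Perf{\mathbf{Perf}}
\def\Syz{\widetilde{\mathbf{Syz}}{}^{\mathcal{L}}}
\def\Spl{\underline{Spl}}
\def\cl{\mathrm{cl}}
\def\id{\mathrm{id}}
\def\GL{\mathrm{GL}}
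\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Lagrangian enhancements of syzygy stacks]{Lagrangian enhancements of syzygy stacks on arbitrary Calabi--Yau schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lampetti--Morstabilini proved that the syzygies of a shifted Lagrangian in $\Perf(X)$ form a shifted Lagrangian when $X$ is a Calabi--Yau scheme whose structure sheaf has the cohomology of a sphere.
We drop this hypothesis and determine exactly when the syzygy stack has a derived structure that makes it Lagrangian.
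In dimension at least three, for syzygies of a vector space of sections, this happens if and only if $\chi(\OO_X)$ is even.
For complexes of sections we find the optimal bound on the Tor-amplitude.
The results hold for any pseudo-perfect object of a Calabi--Yau category of finite type in place of $\OO_X$.
We also extend the construction of Fantechi--Mir\'o-Roig to abelian surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Simple sheaves on a K3 or abelian surface $X$ are parametrized by a smooth symplectic algebraic space $\Spl(X)$, as Mukai showed in \cite{Muk84}.
For a proper Calabi--Yau scheme $X$ of dimension $d$, the derived stack $\Perf(X)$ of perfect complexes is $(2-d)$-shifted symplectic, by work of Pantev--To\"en--Vaqui\'e--Vezzosi \cite{PTVV13} and Brav--Dyckerhoff \cite{BD19,BD21}.
\medskip

Fantechi--Mir\'o-Roig \cite{FMR25} discovered that syzygies turn Lagrangians into Lagrangians on a K3 surface.
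If a bundle $F$ with $\mathrm{H}^1(F)=0$ moves in a Lagrangian subspace of $\Spl(X)$, and $W\subset \mathrm{H}^0(F)$ moves among the generating subspaces, then the kernels of the maps $W\otimes\OO_X\to F$ fill a Lagrangian subspace.
Lampetti--Morstabilini \cite{LM26} gave a derived version in every dimension.
To a Lagrangian $\LL\to\Perf(X)$ they attach the derived stack $\Syz(X)$ of triples $(W,F,g)$, where $W$ is a perfect complex of vector spaces, $F$ is a point of $\LL$ and $g\colon W\otimes\OO_X\to F$ is a morphism.
Their main result \cite[Theorem 1.0.1]{LM26} says that
\[
\fib\colon \Syz(X)\to\Perf(X),\qquad (W,F,g)\mapsto\fib(g),
\]
is Lagrangian if $X$ is \emph{strong} Calabi--Yau, that is, if $\mathrm{H}^*(X,\OO_X)\simeq k\oplus k[-d]$.

This hypothesis excludes abelian varieties of dimension at least two, hyperk\"ahler varieties of dimension at least four, and all products.
We remove it.
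The key point is that the derived structure on $\Syz(X)$ must in general be changed, which leads to the following notion.

\begin{definition}\label{def:enhancement}
Let $Z\to\M$ be a morphism to a shifted symplectic stack.
A \emph{Lagrangian enhancement} of $Z$ is a Lagrangian $N\to\M$ together with an equivalence $N^{\cl}\simeq Z^{\cl}$ of classical truncations over $\M^{\cl}$.
\end{definition}

Let $\Syz(X)^{[a,b]}$ be the open substack where $W$ has Tor-amplitude in $[a,b]$, and let $\Syz(X)_w$ be the open substack where $W$ is a vector space of dimension $w$.
The latter is where the syzygy bundles of \cite{FMR25} live.
Put
\[
m(X)=\inf\{\,i\geq d/2 \;:\; \dim \mathrm{H}^i(X,\OO_X)>\delta_{i,d}\,\},
\]
so that $m(X)=\infty$ exactly when $X$ is strong.
Our main result is a complete classification.

\begin{theorem}[{Theorem \ref{thm:main}}]\label{thm:intro}
Let $X$ be a proper, possibly singular, Calabi--Yau scheme of dimension $d>0$, and let $\LL\to\Perf(X)$ be a non-empty Lagrangian.
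\begin{enumerate}
\item For every $w\geq1$, the stack $\Syz(X)_w$ has a Lagrangian enhancement if and only if
\[
\begin{cases}
\mathrm{H}^0(X,\OO_X)=k & \text{for } d=1,\\
\mathrm{H}^1(X,\OO_X)=0 & \text{for } d=2,\\
\chi(\OO_X)\text{ is even} & \text{for } d\geq3.
\end{cases}
\]
The last condition is automatic unless $4$ divides $d$.
\item For all $a\leq b$, the stack $\Syz(X)^{[a,b]}$ has a Lagrangian enhancement if and only if $\chi(\OO_X)$ is even and $b-a\leq m(X)-2$.
\item The whole stack $\Syz(X)$ has a Lagrangian enhancement if and only if $X$ is strong, and then it is itself Lagrangian.
\item If $d\geq3$, then $\Syz(X)\to\Perf(X)$ factors through a Lagrangian if and only if $\chi(\OO_X)$ is even.
\end{enumerate}
\end{theorem}

The theorem of \cite{LM26} is the ``if'' half of (3).
Part (1) produces Lagrangians of syzygies on every proper Calabi--Yau threefold, on every abelian variety of dimension at least three, and on every hyperk\"ahler variety of dimension $4n+2$.
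In Theorem \ref{thm:main} we allow any Calabi--Yau category $\C$ of finite type, and any non-zero pseudo-perfect object $E$ in place of $\OO_X$.
Thus $X$ may be non-proper, and $E$ may be any non-zero perfect complex with proper support, possibly with negative self-extensions.
\medskip

As in \cite{LM26}, the Lagrangians are obtained by composing correspondences.
The input there is that $\Perf(k)\to\Perf(X)$ is Lagrangian for strong $X$, an instance of the link between spherical functors and relative Calabi--Yau structures \cite{KPS21}.
We replace it by the following result, in which $m(E)$ is defined like $m(X)$.

\begin{theorem}[{Theorem \ref{thm:filling}}]\label{thm:intro_filling}
Let $\C$ be a $d$-Calabi--Yau category of finite type, $d>0$, and let $E\neq0$ be a pseudo-perfect object with $\chi(E,E)$ even.
Assume that $m(E)\geq2$, which is automatic for $d\geq3$.
Then there are a dg algebra $R$, free on finitely many generators of degrees $\leq 1-m(E)$, and a functor $\C\to\Mod_R$ with a relative left Calabi--Yau structure, whose right adjoint sends the trivial module $k$ to $E$.
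\end{theorem}

The algebra $R$ is Koszul dual to one half of $\Ext^*(E,E)$.
The construction is inspired by Van den Bergh's structure theorem for complete connective Calabi--Yau algebras \cite{VdB15}, of which Keller--Liu \cite{KL23} gave a relative version.
We borrow from \cite{VdB15} the use of Goodwillie's theorem and the role of a distinguished generator of degree $1-d$.
We do not need a Darboux theorem, and $\C$ is assumed neither complete nor connective.
On the side of obstructions, the fact that a Lagrangian can only pass through points of even virtual dimension is well known, see Joyce--Safronov \cite[\S2.4]{JS19}.
The obstruction for even $w$ and the bound on the amplitude come from the Lie bracket on shifted tangent complexes.
\medskip

Abelian surfaces fail the condition in Theorem \ref{thm:intro}(1), because there are too few syzygies.
We obtain Lagrangians by letting $\OO_X$ move along a curve in $\Pic^0(X)$.
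This gives an analogue of the construction of \cite{FMR25} on abelian surfaces (Theorem \ref{thm:abelian}).
It also shows that Theorem \ref{thm:intro}(4) holds in every positive dimension for normal projective varieties (Corollary \ref{cor:normal}).

\subsection*{Linear overview}
Section \ref{sec:moduli} states the results on moduli of objects that we use.
Section \ref{sec:CY} proves Theorem \ref{thm:intro_filling}.
In Section \ref{sec:main} we construct the enhancements, find the obstructions and deduce the main theorem.
Section \ref{sec:FMR} treats abelian surfaces.

\subsection*{Notations}
\begin{itemize}
\item The field $k$ is algebraically closed of characteristic zero.
\item Gradings and Tor-amplitudes are cohomological. For a graded vector space, $\dim$ is the total dimension and $(-)^\vee$ is the linear dual.
\item $\Hom$ is the derived complex of morphisms, $\Ext^*$ is its cohomology, and $\chi(-,-)$ is its Euler characteristic.
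\item $\HH_n$, $\HC_n$ and $\HC^-_n$ are Hochschild, cyclic and negative cyclic homology, in homological degree $n$.
\item A \emph{category} is a compactly generated $k$-linear stable $\infty$-category. A \emph{morphism} $f$ of categories is a $k$-linear functor preserving colimits and compact objects. Its right adjoint is $f^r$.
\item A \emph{stack} is a locally geometric derived stack locally of finite presentation over $k$. Its classical truncation $Z^{\cl}$ is its restriction to discrete $k$-algebras, with values in spaces.
\item A \emph{Lagrangian} is a morphism of stacks with a Lagrangian structure. Lagrangians in a $(2-d)$-shifted symplectic stack are called $(1-d)$-shifted in \cite{LM26}.
\end{itemize}

\section{Moduli of objects}\label{sec:moduli}

\subsection{Calabi--Yau categories and their moduli}

\begin{recollection}[{\cite{TV07}}]\label{rec:moduli}
Let $\C$ be a category of finite type.
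It is smooth, and it is the category of right modules over a dg algebra.
An object $S$ is \emph{pseudo-perfect} if $\Hom(c,S)$ is perfect for every compact $c$.
These objects are the $k$-points of a stack $\M_\C$, and $\mathbb{T}_{\M_\C,S}[-1]\simeq\Hom(S,S)$ is perfect.
A morphism $f\colon\C\to\D$ of categories of finite type induces $f^r\colon\M_\D\to\M_\C$, whose tangent map is the action of $f^r$ on $\Hom$.

For a $k$-point $x$ of any stack $Z$, the space $\mathrm{H}^*(\mathbb{T}_{Z,x}[-1])$ is a graded Lie algebra, functorially in $(Z,x)$ \cite{Hen18}.
For $\M_\C$, the bracket is the graded commutator of $\Ext^*(S,S)$ \cite[\S3]{BD21}.
\end{recollection}

Bimodules over a category will mean bimodules over its compact objects.
We write $\Delta_\C$ for the diagonal bimodule and $Q^!$ for the bimodule dual of a perfect bimodule $Q$.

\begin{recollection}[{\cite{BD19}}]\label{rec:CY}
A \emph{left Calabi--Yau structure} of dimension $d$ on $\C$ is a cycle $\sigma$ representing a class in $\HC^-_d(\C)$, whose underlying Hochschild class is an equivalence $\Delta_\C^![d]\simeq\Delta_\C$.
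Let $f\colon\C\to\D$ be a morphism to a smooth category.
Let $\Delta_f$ be the $\D$-bimodule induced from $\Delta_\C$, and $\mu\colon\Delta_f\to\Delta_\D$ the counit.
A null-homotopy of the negative cyclic cycle $f_*\sigma$ gives a null-homotopy of the composite
\begin{equation}\label{eq:relative}
\Delta_\D^![d]\xrightarrow{\ \mu^!\ }\Delta_f^![d]\simeq\Delta_f\xrightarrow{\ \mu\ }\Delta_\D .
\end{equation}
It is a \emph{relative left Calabi--Yau structure} of dimension $d+1$ if it makes \eqref{eq:relative} a fiber sequence.
\end{recollection}

From now on, $\C$ is a category of finite type with a left Calabi--Yau structure $\sigma$ of dimension $d>0$.
We write $\M=\M_\C$, and $\M^{\Delta^1}$ for the stack of morphisms between pseudo-perfect objects.

\begin{recollection}[{\cite[Theorem 3.1]{BD19}, \cite[\S5 and Corollary 6.5]{BD21}}]\label{rec:BD}\hfill
\begin{enumerate}
\item Every pseudo-perfect $S$ has a trace $\tr_S\colon\Ext^d(S,S)\to k$, which we extend by zero to the other degrees.
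For $y\in\Ext^*(S',S)$ and $z\in\Ext^*(S,S')$ one has $\tr_S(yz)=(-1)^{|y||z|}\tr_{S'}(zy)$, and this pairing is perfect.
\item The stack $\M$ has a $(2-d)$-shifted symplectic form $\omega$, which at $S$ is given by the pairing $\tr_S(yz)$.
\item If $\D$ is of finite type, a relative left Calabi--Yau structure on $f\colon\C\to\D$ makes $f^r\colon\M_\D\to\M$ Lagrangian.
\item The morphism $(\fib,\ev_0,\ev_1)\colon\M^{\Delta^1}\to\M^3$ is Lagrangian for $(\omega,-\omega,\omega)$. Here $\ev_0$ is the source and $\ev_1$ is the target.
\end{enumerate}
\end{recollection}

\begin{example}\label{ex:schemes}
A \emph{Calabi--Yau scheme} of dimension $d$ is a separated scheme $X$ of finite type over $k$ whose dualizing complex is $\OO_X[d]$.
The category $\C=\IndCoh(X)$ is of finite type \cite[Theorem 1.4]{Efi20} and left $d$-Calabi--Yau \cite[Proposition 5.12]{BD19}.
By \cite[Theorem 1.0.3 and \S4.2]{LM26}, $\M$ is the stack of perfect complexes on $X$ with proper support, and $\M^{\Delta^1}$ is the stack of morphisms between them.
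In particular, $\M\simeq\Perf(X)$ when $X$ is proper.
\end{example}

\subsection{Numerical invariants}

Let $Z\to\M$ be a morphism of stacks and $x\in Z(k)$ a point above $S$.
We denote by $I(Z,x)\subset\Ext^*(S,S)$ the image of $\mathrm{H}^*(\mathbb{T}_{Z,x}[-1])$.

\begin{lemma}\label{lem:image}
The subspace $I=I(Z,x)$ is a graded Lie subalgebra, and $I^{\leq1}$ depends only on $Z^{\cl}\to\M^{\cl}$ and $x$.
If $Z\to\M$ is Lagrangian, then $I=I^\perp$ for the trace pairing, and so $\chi(S,S)$ is even.
\end{lemma}

\begin{proof}
The first claim follows from Recollection \ref{rec:moduli}.
For $i\geq0$, the group $\mathrm{H}^{1-i}(\mathbb{T}_{Z,x}[-1])$ is naturally $\pi_i$ of the fiber of $Z(k[t]/t^2)\to Z(k)$ at $x$, which gives the second claim.
If $Z$ is Lagrangian, there is a fiber sequence
\[
\mathbb{T}_{Z,x}\to\mathbb{T}_{\M,S}\simeq\mathbb{T}_{\M,S}^\vee[2-d]\to\mathbb{T}_{Z,x}^\vee[2-d]
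\]
whose last map is dual to the first.
Exactness on cohomology says that $I=I^\perp$.
Hence $\dim\Ext^*(S,S)=2\dim I$, and this number has the parity of $\chi(S,S)$.
\end{proof}

\begin{definition}\label{def:m}
For a pseudo-perfect object $E\neq0$, let $m(E)$ be the least integer $i\geq d/2$ such that $\Ext^i(E,E)$ contains a non-zero element of trace zero.
Equivalently, it is the least $i\geq d/2$ with $\dim\Ext^i(E,E)>\delta_{i,d}$.
We put $m(E)=\infty$ if there is no such $i$.
\end{definition}

\begin{remark}\label{rem:m}
The following facts are immediate from Recollection \ref{rec:BD}(1).
\begin{enumerate}
\item We have $m(E)=\infty$ if and only if $E$ is \emph{spherical}, that is, $\Ext^*(E,E)\simeq k\oplus k[-d]$.
\item We always have $m(E)\geq1$. The condition $m(E)\geq2$ means $\Ext^0(E,E)=k$ if $d=1$, means $\Ext^1(E,E)=0$ if $d=2$, and always holds if $d\geq3$.
\item We have $\chi(E,E)\equiv\dim\Ext^{d/2}(E,E)$ modulo $2$. This space is zero if $d$ is odd, and symplectic if $d/2$ is odd. So $\chi(E,E)$ is even unless $4$ divides $d$.
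\end{enumerate}
\end{remark}

\section{Calabi--Yau structures}\label{sec:CY}

In this section we prove Theorem \ref{thm:intro_filling}.
We first reduce non-degeneracy to a dimension count.
We then deform $E$ over a free dg algebra, and pass to a quotient on which $\sigma$ vanishes.

\subsection{A criterion for non-degeneracy}

Let $G,G'$ be pseudo-perfect objects of a smooth category $\D$, viewed as modules over its compact objects.
They define a $\D$-bimodule $K_{G,G'}=\Hom_k(G,G')$, which satisfies $\Hom(\Delta_\D,K_{G,G'})\simeq\Hom_\D(G,G')$ and $K_{G,G'}^\vee\simeq K_{G',G}$.
Its restriction along a morphism $f\colon\C\to\D$ is $K_{f^rG,f^rG'}$.

\begin{lemma}\label{lem:criterion}
Let $f\colon\C\to\D$ be a morphism to a smooth category, and $\mathcal{G}$ a set of pseudo-perfect objects of $\D$. Assume that:
\begin{enumerate}
\item the class of $f_*\sigma$ in $\HC^-_d(\D)$ is zero;
\item for $G,G'\in\mathcal{G}$, the map $f^r\colon\Ext^*(G,G')\to\Ext^*(f^rG,f^rG')$ is injective, and
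\[
\dim\Ext^*(f^rG,f^rG')=\dim\Ext^*(G,G')+\dim\Ext^*(G',G);
\]
\item a perfect $\D$-bimodule $Q$ is zero as soon as $\Hom(Q,K_{G,G'})=0$ for all $G,G'\in\mathcal{G}$.
\end{enumerate}
Then $f$ has a relative left Calabi--Yau structure.
\end{lemma}

\begin{proof}
Choose any null-homotopy of $f_*\sigma$, and let $Q$ be the total cofiber of the resulting null sequence \eqref{eq:relative}.
It is a perfect bimodule, and we must show that it is zero.
For a perfect bimodule $P$ there are natural equivalences
\[
\Hom(P^!,K_{G,G'})\simeq P\otimes_{\D^e}K_{G,G'}\simeq\Hom(P,K_{G',G})^\vee .
\]
Hence $\Hom(-,K_{G,G'})$ turns \eqref{eq:relative} into a null sequence
\[
\Hom(G,G')\to\Hom(f^rG,f^rG')\simeq\Hom(f^rG',f^rG)^\vee[-d]\to\Hom(G',G)^\vee[-d],
\]
in which the first map is $f^r$ and the last is dual to $f^r$.
By (2), on cohomology the first map is injective, the last is surjective, and the dimensions add up.
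The sequence is therefore short exact on cohomology, so it is a fiber sequence whatever the null-homotopy is.
Thus $\Hom(Q,K_{G,G'})=0$, and $Q=0$ by (3).
\end{proof}

\subsection{Minimal algebras}

\begin{definition}
A \emph{minimal algebra} is a dg algebra $R=(T(U),\partial)$, where $T(U)$ is the tensor algebra on a finite-dimensional graded vector space $U$ in degrees $\leq-1$, and $\partial\bar R\subset\bar R^2$.
Here $\bar R$ is the augmentation ideal, and we identify $U$ with $\bar R/\bar R^2$.
\end{definition}

For a generator $u$, the element $\partial u$ involves only generators of degree greater than $|u|$.
So $R$ is built from $k$ by attaching finitely many cells, and $\Mod_R$ is of finite type \cite{TV07}.
We write $\M_R$ for its moduli of objects.
The forgetful morphism $\M_R\to\Perf(k)$ has a section
\[
s\colon\Perf(k)\to\M_R,
\]
given by restriction along the augmentation.
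Let $\M_R^{[a,b]}$ be the preimage of the open substack $\Perf(k)^{[a,b]}$ of complexes with Tor-amplitude in $[a,b]$.

\begin{lemma}\label{lem:minimal}
Let $R=(T(U),\partial)$ be a minimal algebra.
\begin{enumerate}
\item The set $\{k\}$ satisfies condition (3) of Lemma \ref{lem:criterion}.
\item There are natural isomorphisms $\Tor^R_*(k,k)\simeq k\oplus U[1]$ and $\Ext^*_R(k,k)\simeq k\oplus U^\vee[-1]$.
A linear form $v$ on $U^{1-i}$ defines a map $R\to k[\epsilon]/\epsilon^2$, with $|\epsilon|=1-i$, and corresponds up to sign to the class of the extension $k\epsilon\to k[\epsilon]/\epsilon^2\to k$.
\item There is a natural isomorphism $\HC_d^-(R)\simeq\mathrm{H}^{1-d}(\bar R/[\bar R,\bar R])$.
Under it, the map
\[
\HC^-_d(R)\to\HH_d(R)\to\HH_d(R,k)=\Tor_d^R(k,k)=U^{1-d}
\]
sends the class of $\phi\in\bar R$ to its linear part, up to sign.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $R^e=R\otimes R^{op}$ lives in degrees $\leq0$ and has $\mathrm{H}^0=k$.
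A perfect bimodule $Q\neq0$ therefore has a top non-zero cohomology group, which is also the top cohomology group of $Q\otimes_{R^e}k$.
The dual of the latter complex is $\Hom(Q,k)$.

(2) Use the semi-free resolution $\bar R\to R$ of $k$.
The complex $k\otimes_R\bar R=U$ has zero differential, by minimality.

(3) Since $\HC^-_d(k)=0$ for $d>0$, we may use reduced homology.
By Goodwillie's theorem \cite{Goo85}, the periodic cyclic homology of a dg algebra in degrees $\leq 0$ is that of its $\mathrm{H}^0$.
So the reduced periodic cyclic homology of $R$ vanishes, and Connes' operator gives an isomorphism $B\colon\overline{\HC}_{d-1}(R)\to\HC_d^-(R)$.
As $R$ is free, the theorem of Feigin--Tsygan \cite{FT85} says that projecting a cyclic chain to its component of length zero gives an isomorphism $\overline{\HC}_{d-1}(R)\simeq\mathrm{H}^{1-d}(\bar R/[\bar R,\bar R])$.

Let $\gamma$ be a cyclic cycle with component $\phi$ in length zero.
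In the normalized Hochschild complex, $B\gamma$ is the sum of $1\otimes\phi$ and of chains $1\otimes r_1\otimes\dots\otimes r_n$ with $n\geq2$.
On the bar complex, the isomorphism $\Tor_d^R(k,k)\simeq U^{1-d}$ is the projection to length one followed by $\bar R\to\bar R/\bar R^2$.
This proves the last claim.
\end{proof}

\begin{lemma}\label{lem:truncation}
Let $R$ be a minimal algebra with generators in degrees $\leq1-m$.
If $b-a\leq m-2$, then $s\colon\Perf(k)^{[a,b]}\to\M_R^{[a,b]}$ is an equivalence on classical truncations.
\end{lemma}

\begin{proof}
Let $k'$ be a discrete commutative $k$-algebra and $W$ a perfect $k'$-module with Tor-amplitude in $[a,b]$.
The dg algebra $\mathcal{E}=\End_{k'}(W)^{op}$ has no cohomology in degrees $<a-b$.
The fiber of the forgetful map over $W$ is the space $\Map(R,\mathcal{E})$ of maps of dg $k$-algebras.
We show that it is contractible.

Suppose that $R_{n+1}$ is obtained from $R_n$ by attaching a generator of degree $-j$, where $j\geq m-1>b-a$.
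Then $\Map(R_{n+1},\mathcal{E})$ is a fiber of a map
\[
\Map(R_n,\mathcal{E})\to\Map_{\Mod_k}(k[j-1],\mathcal{E}).
\]
For $i\geq1$, the group $\pi_i$ of the target is $\mathrm{H}^{1-j-i}(\mathcal{E})=0$.
So the target is discrete, and $\Map(R_{n+1},\mathcal{E})$ is a union of components of $\Map(R_n,\mathcal{E})$.
By induction, $\Map(R,\mathcal{E})$ is empty or contractible.
It contains the composite $R\to k\to\mathcal{E}$.
\end{proof}

\subsection{The construction}

Fix a pseudo-perfect object $E\neq0$ of $\C$, and put $A=\Ext^*(E,E)$.
The next lemma is a form of Koszul duality.

\begin{lemma}\label{lem:deformation}
Let $c\geq2$ be an integer.
There are a minimal algebra $R$ and a morphism $f\colon\C\to\Mod_R$ such that $f^r(k)\simeq E$, and $f^r$ maps $\Ext_R^*(k,k)$ isomorphically onto $k\cdot\id_E\oplus A^{\geq c}$.
\end{lemma}

\begin{proof}
Write $\C=\Mod_C$ for a dg algebra $C$.
Let $P$ be a cofibrant left $C$-module equivalent to $E^\vee$.
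Its cohomology is finite-dimensional.
Put $\mathcal{A}=\End_C(P)$ and $H=\mathrm{H}^*(\mathcal{A})$, so that linear duality identifies $H$ with $A^{op}$.
By \cite{Kad80}, there are an $A_\infty$-structure $(m_n)_{n\geq2}$ on $H$ and an $A_\infty$-morphism $\iota\colon H\to\mathcal{A}$ such that $\iota_1$ picks representing cocycles.

The subspace $V=H^{\geq c}$ is an $A_\infty$-subalgebra without unit, because $m_n(V^{\otimes n})$ lies in degrees $\geq nc+2-n\geq c$.
Let $R$ be the graded dual of its bar construction.
It is a minimal algebra, generated by $U=(V[1])^\vee$.
The restriction of $\iota$ to $V$ is the same thing as a Maurer--Cartan element $\xi\in\prod_{n\geq1}\mathcal{A}\otimes U^{\otimes n}$.
It defines a dg $C$-$R$-bimodule
\[
\widetilde P=\Big(\prod_{n\geq0}P\otimes U^{\otimes n},\ d_P+\partial+\xi\Big).
\]

We check that $\widetilde P$ is perfect over $R$.
Choose a $k$-linear contraction of $P$ onto $\mathrm{H}^*(P)$.
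It induces an $R$-linear contraction of $(\widetilde P,d_P+\partial)$ onto $\prod_n\mathrm{H}^*(P)\otimes U^{\otimes n}$.
This product equals $\mathrm{H}^*(P)\otimes R$, since it is finite in each degree.
As $\xi$ raises word length, the homological perturbation lemma applies.
It shows that $\widetilde P$ is homotopy equivalent over $R$ to a dg module $(\mathrm{H}^*(P)\otimes R,D)$.
For degree reasons, $D$ maps $\mathrm{H}^i(P)$ into $\mathrm{H}^{>i}(P)\otimes R$.
So this module is semi-free on finitely many generators.

Therefore $f=-\otimes_C\widetilde P$ is a morphism $\C\to\Mod_R$, and tensor products with $\widetilde P$ over $R$ need not be derived.
For a finite-dimensional left dg $R$-module $M$ we have
\[
f^r(M^\vee)\simeq(\widetilde P\otimes_RM)^\vee,\qquad \widetilde P\otimes_RM=(P\otimes M,\ d_P+d_M+\xi).
\]
Taking $M=k$ gives $f^r(k)\simeq E$.
Now let $v\in V^i$, and take for $M$ the module $k[\epsilon]/\epsilon^2$ of Lemma \ref{lem:minimal}(2).
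Then $\widetilde P\otimes_RM$ is $P\oplus P\epsilon$ with differential $d_P\pm\iota_1(v)\epsilon$, which is an extension with class $\pm v$.
This proves the claim on $\Ext$.
\end{proof}

\begin{theorem}\label{thm:filling}
Assume that $\chi(E,E)$ is even and $m(E)\geq2$.
Then there are a minimal algebra $R$ with generators in degrees $\leq1-m(E)$, and a morphism $f\colon\C\to\Mod_R$ with $f^r(k)\simeq E$, such that $f$ has a relative left Calabi--Yau structure.
If $E$ is spherical, then $R=k$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:criterion} and \ref{lem:minimal}, it is enough to find a minimal algebra $R$ and a morphism $f$ with $f^r(k)\simeq E$ such that:
\begin{itemize}
\item[(i)] $f_*\sigma$ vanishes in $\HC_d^-(R)$;
\item[(ii)] $f^r$ maps $\Ext^*_R(k,k)$ isomorphically onto a subspace $k\cdot\id_E\oplus V$ of dimension $\frac12\dim A$, with $V\subset A^{\geq m(E)}$.
\end{itemize}
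Apply Lemma \ref{lem:deformation} with $c=\max(2,\lceil d/2\rceil)$, and call the result $f'\colon\C\to\Mod_{R'}$, where $R'=(T(U'),\partial)$.

If $d=1$, we can take $R=R'$.
Indeed, (i) holds by Lemma \ref{lem:minimal}(3), because $\bar R'$ vanishes in degree $0$.
Moreover $\dim A^1=1$, so that $1+\dim A^{\geq2}=\dim A^{\geq1}=\frac12\dim A$.

Assume now that $d\geq2$.
Then $A^{\geq c}=A^{\geq d/2}$; for $d=2$ this uses $A^1=0$.
Thus $U'$ lies in degrees $\leq\min(-1,1-d/2)$, and its part of degree $1-i$ is $(A^i)^\vee$ for $i\geq d/2$.
Put $U_0=(A^{d/2})^\vee\subset U'$, which is zero if $d$ is odd or $d=2$.
By Lemma \ref{lem:minimal}(3), the class of $f'_*\sigma$ is represented by an element
\[
\phi\in\bar R',\qquad |\phi|=1-d,\qquad \partial\phi\in[\bar R',\bar R'].
\]
Let $\phi_1\in(A^d)^\vee$ be its linear part.

\smallskip\noindent
\emph{Step 1: $\phi_1\neq0$.}
Let $G$ be a pseudo-perfect object of a smooth category $\D$.
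The action map $\Delta_\D\to K_{G,G}$ sends a class $\tau\in\HH_d(\D)$ to an element
\[
t(\tau,G)\in\HH_d(\D,K_{G,G})\simeq\Ext^d(G,G)^\vee .
\]
By Lemma \ref{lem:minimal}(3), we have $t(f'_*\sigma,k)=\pm\phi_1$.
By functoriality of Hochschild homology with coefficients, $t(f'_*\sigma,k)=t(\sigma,E)\circ f'^r$.
The map $f'^r\colon\Ext^d_{R'}(k,k)\to A^d$ is bijective, so we only need $t(\sigma,E)\neq0$.
Since $\sigma$ is non-degenerate, cap product with it is an isomorphism
\[
A^0=\HH^0(\C,K_{E,E})\xrightarrow{\ \sim\ }\HH_d(\C,K_{E,E}).
\]
It sends $\id_E\neq0$ to $t(\sigma,E)$.

\smallskip\noindent
\emph{Step 2: the middle degree.}
A word of length $n\geq2$ in $U'$ has degree at most $2(1-d/2)-(n-2)$.
Since $\partial\phi$ is decomposable of degree $2-d$, it lies in $U_0\otimes U_0$.
It is a sum of graded commutators, so it is a symmetric or an alternating bilinear form on $A^{d/2}$.
This space has even dimension by Remark \ref{rem:m}(3).
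As $k$ is algebraically closed, there is an isotropic subspace $\Lambda\subset A^{d/2}$ of half the dimension.
Let $\Lambda^0\subset U_0$ be its annihilator. Then
\begin{equation}\label{eq:dphi}
\partial\phi\in\Lambda^0\otimes U_0+U_0\otimes\Lambda^0 .
\end{equation}

\smallskip\noindent
\emph{Step 3: the quotient.}
We have $\partial U_0=0$, because $\bar R'$ vanishes in degree $2-d/2$.
Together with \eqref{eq:dphi}, this shows that the two-sided ideal generated by $\Lambda^0$ and $\phi$ is stable under $\partial$.
Put
\[
R=R'/(\Lambda^0,\phi),\qquad f=(-\otimes_{R'}R)\circ f' .
\]
By Step 1, $\phi_1$ and a basis of $\Lambda^0$ are part of a homogeneous basis of $U'$.
The element $\phi-\phi_1$ involves only generators of degree $>1-d$.
So replacing $\phi_1$ by $\phi$ gives another free generating set of the graded algebra $R'$.
Hence $R$ is a minimal algebra with space of generators $U'/(\Lambda^0\oplus k\phi_1)$.

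Clearly $f^r(k)\simeq E$.
Condition (i) follows from the naturality in Lemma \ref{lem:minimal}(3), since $\phi$ maps to zero in $R$.
By Lemma \ref{lem:minimal}(2), $f^r$ identifies $\Ext^*_R(k,k)$ with $k\cdot\id_E\oplus V$, where
\begin{equation}\label{eq:V}
V=\Lambda\ \oplus\ \ker(\phi_1\colon A^d\to k)\ \oplus\bigoplus_{i>d/2,\ i\neq d}A^i .
\end{equation}
This space lies in degrees $\geq m(E)$, and
\[
1+\dim V=\tfrac12\dim A^{d/2}+\dim A^{>d/2}=\tfrac12\dim A .
\]
This proves (ii). If $E$ is spherical, then $V=0$ and $R=k$.
\end{proof}

\section{The main result}\label{sec:main}

\subsection{Lagrangian enhancements from minimal algebras}

For two stacks $\KK$ and $\LL$ over $\M$, put
\[
\KK\star\LL=\M^{\Delta^1}\times_{\M\times\M}(\KK\times\LL),
\]
where the fiber product is taken along $(\ev_0,\ev_1)$.
We regard it as a stack over $\M$ through $\fib$.
The following is the composition argument of \cite[\S4]{LM26}.

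\begin{lemma}\label{lem:star}
If $\KK\to\M$ and $\LL\to\M$ are Lagrangian, so is $\KK\star\LL\to\M$.
\end{lemma}

\begin{proof}
A Lagrangian for $\omega$ is also one for $-\omega$, and products of Lagrangians are Lagrangian.
Lagrangian correspondences compose by fiber product \cite[Theorem 4.4]{Cal15}.
Compose $\KK\times\LL$ with the correspondence of Recollection \ref{rec:BD}(4).
\end{proof}

\begin{definition}
Let $E$ be a pseudo-perfect object, and map $\Perf(k)$ to $\M$ by $W\mapsto W\otimes E$.
The \emph{syzygy stack} of $\LL\to\M$ with respect to $E$ is $\Syz(E)=\Perf(k)\star\LL$.
It has the open substacks
\[
\Syz(E)^{[a,b]}=\Perf(k)^{[a,b]}\star\LL,\qquad \Syz(E)_w=B\GL_w\star\LL .
\]
For a proper Calabi--Yau scheme $X$ and $E=\OO_X$, these are the stacks of the introduction.
\end{definition}

\begin{proposition}\label{prop:existence}
Let $\LL\to\M$ be Lagrangian, and let $E$, $R$ and $f$ be as in Theorem \ref{thm:filling}.
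Then $\M_R\star\LL\to\M$ is Lagrangian, and $s$ induces a morphism over $\M$
\[
\Syz(E)\to\M_R\star\LL .
\]
This morphism is an equivalence if $E$ is spherical.
If $b-a\leq m(E)-2$, it exhibits $\M_R^{[a,b]}\star\LL$ as a Lagrangian enhancement of $\Syz(E)^{[a,b]}$.
\end{proposition}

\begin{proof}
The morphism $f^r\colon\M_R\to\M$ is Lagrangian by Recollection \ref{rec:BD}(3), so Lemma \ref{lem:star} applies.
The functor $f^r$ is $k$-linear and preserves colimits, so $f^r\circ s$ is the morphism $W\mapsto W\otimes E$.
The morphism in the statement is then a base change of $s$.
If $E$ is spherical, $R=k$ and $s$ is an equivalence.
The last claim follows from Lemma \ref{lem:truncation}, since classical truncation commutes with fiber products.
\end{proof}

\begin{remark}
At a point $(W,F,g)$, the cofiber of the tangent map of $\Syz(E)\to\M_R\star\LL$ is $\End(W)\otimes V[1]$, with $V$ as in the proof of Theorem \ref{thm:filling}.
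For example, let $X$ be a threefold with $\mathrm{H}^0(X,\OO_X)=k$, let $E=\OO_X$, and let $W$ be a vector space.
By \eqref{eq:V}, the enhancement adds the term $\End(W)\otimes\mathrm{H}^2(X,\OO_X)$ in degree $1$.
In general the enhancement depends on choices, such as that of $\Lambda$.
\end{remark}

\begin{remark}
If $\LL\to\M$ comes from a relative left Calabi--Yau structure, then so does $\M_R\star\LL\to\M$, by Theorem \ref{thm:filling} and the gluing theorem \cite[Theorem 6.2]{BD19}.
So the non-commutative part of the main theorem of \cite{LM26} extends as well.
\end{remark}

\subsection{Obstructions}

In this paragraph, $E\neq0$ is pseudo-perfect and $\LL\to\M$ is a non-empty Lagrangian.
We keep the notation $A=\Ext^*(E,E)$.

\begin{lemma}\label{lem:parity}
Let $S$ be the image in $\M$ of a $k$-point $(W,F,g)$ of $\Syz(E)$ with $\chi(W)$ odd.
If $S$ is the image of a $k$-point of some Lagrangian, then $\chi(E,E)$ is even.
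\end{lemma}

\begin{proof}
By duality, $\chi(E,F)$ and $\chi(F,E)$ have the same parity.
Hence $\chi(S,S)\equiv\chi(W)^2\chi(E,E)+\chi(F,F)$ modulo $2$.
Both $\chi(S,S)$ and $\chi(F,F)$ are even by Lemma \ref{lem:image}.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $W\neq0$ be a finite-dimensional graded vector space and $F$ a $k$-point of $\LL$.
Assume that an open substack of $\Syz(E)$ containing $x=(W,F,0)$ has a Lagrangian enhancement $N$.
\begin{enumerate}
\item If $W$ is concentrated in one degree, then $\chi(E,E)$ is even and $m(E)\geq2$.
\item If $W=k[-a]\oplus k^2[-a-\ell]$ with $\ell\geq0$, then $m(E)\neq\ell+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The image of $x$ in $\M$ is $S=(W\otimes E)\oplus F[-1]$.
We view $\End(W)\otimes A$ as a diagonal block of $\Ext^*(S,S)$, and write $\pi$ for the projection onto it.
By the symmetry of the traces, for $y$ in this block and any $z$ we have
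\begin{equation}\label{eq:trace}
\tr_S(yz)=\tr_S(y\,\pi(z)),\qquad\text{and}\qquad \tr_S(u\otimes\alpha)=\pm\str(u)\tr_E(\alpha),
\end{equation}
where $\str$ is the supertrace on $\End(W)$.
Put $I=I(N,x)$.
By Lemma \ref{lem:image}, it is a graded Lie subalgebra with $I=I^\perp$, and it agrees with $I(\Syz(E),x)$ in degrees $\leq1$.
We claim that:
\begin{itemize}
\item[(a)] $u\otimes1\in I$ for every $u\in\End(W)$ of degree $\leq0$;
\item[(b)] $\pi(I^{\leq1})\subset\End(W)\otimes1$;
\item[(c)] $u\otimes\alpha\in I$ whenever $u$ and $\alpha$ are homogeneous, $|u|+|\alpha|\geq d-1$ and $\tr_E(\alpha)=0$.
\end{itemize}
For (a), use the morphism $\Perf(k)\to\Syz(E)$ given by $W'\mapsto(W',F,0)$.
For (b), note that at $x$ the natural transformation $\fib\to\ev_0$ is the projection $S\to W\otimes E$.
So the composite of the tangent map of $\fib$ with $\pi$ is the tangent map of $\ev_0$.
On $\Syz(E)$, the morphism $\ev_0$ factors through $\Perf(k)$, and (b) follows.
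In (c), the element $u\otimes\alpha$ is orthogonal to $I^{\geq2}$ for degree reasons, and to $I^{\leq1}$ by (b) and \eqref{eq:trace}.
So it lies in $I^\perp=I$.

We now prove (1).
Suppose that $m(E)=1$.
Then $d\leq2$, and there is $0\neq\alpha\in A^1$ with $\tr_E(\alpha)=0$.
By (c), $\id_W\otimes\alpha\in I^1$, which contradicts (b).
Hence $m(E)\geq2$.

If $\dim W=1$, then $\chi(E,E)$ is even by Lemma \ref{lem:parity}.
Let $\dim W\geq2$.
The Lie algebra $\mathfrak{gl}(W)$ acts semisimply on $\Ext^*(S,S)$ by commutators.
It preserves the trace pairing, and it preserves $I$ by (a).
The simple summands are of type $k$, $W$, $W^\vee$ or $\mathfrak{sl}(W)$.
The isotypic component of the last type is $\mathfrak{sl}(W)\otimes A$, and it is orthogonal to the other three.
The corresponding component of $I$ has the form $\mathfrak{sl}(W)\otimes J$ with $J\subset A$, and it is its own orthogonal in $\mathfrak{sl}(W)\otimes A$.
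Thus $\dim A=2\dim J$, and $\chi(E,E)$ is even.

For (2), suppose that $m(E)=\ell+1$, and choose $0\neq\alpha\in A^{\ell+1}$ with $\tr_E(\alpha)=0$.
Choose a basis $w_1,w_2,w_3$ of $W$ with $|w_1|=|w_2|=a+\ell$ and $|w_3|=a$.
Let $e_{ij}$ be the matrix unit sending $w_j$ to $w_i$.
The element $e_{13}\otimes\alpha$ has degree $2m(E)-1\geq d-1$, so it lies in $I$ by (c).
The elements $e_{31}\otimes1$ and $e_{32}\otimes1$ have degree $-\ell$, so they lie in $I$ by (a).
Therefore $I$ contains
\[
\big[e_{31}\otimes1,\,[e_{32}\otimes1,\,e_{13}\otimes\alpha]\big]=\pm\,[e_{31}\otimes1,\,e_{12}\otimes\alpha]=\pm\, e_{32}\otimes\alpha .
\]
This element has degree $1$, which contradicts (b).
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $\C$ be a category of finite type with a left Calabi--Yau structure of dimension $d>0$.
Let $E\neq0$ be a pseudo-perfect object, and let $\LL\to\M_\C$ be a non-empty Lagrangian.
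\begin{enumerate}
\item For every $w\geq1$, the stack $\Syz(E)_w$ has a Lagrangian enhancement if and only if $\chi(E,E)$ is even and $m(E)\geq2$.
\item For all $a\leq b$, the stack $\Syz(E)^{[a,b]}$ has a Lagrangian enhancement if and only if $\chi(E,E)$ is even and $b-a\leq m(E)-2$.
\item The stack $\Syz(E)$ has a Lagrangian enhancement if and only if $E$ is spherical, and then it is itself Lagrangian.
\item If $m(E)\geq2$, then $\Syz(E)\to\M_\C$ factors through a Lagrangian if and only if $\chi(E,E)$ is even.
\end{enumerate}
\end{theorem}

\begin{proof}
A stack and its classical truncation have the same open substacks, so Lagrangian enhancements restrict to open substacks.
Also, $\chi(E,E)$ is even when $E$ is spherical.
Hence all the ``if'' statements follow from Proposition \ref{prop:existence}.

We turn to the converses.
In (1), use Proposition \ref{prop:obstruction}(1) with $W=k^w$.
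In (2), the same result with $W=k[-a]$ shows that $\chi(E,E)$ is even.
If we had $b-a\geq m(E)-1$, then Proposition \ref{prop:obstruction}(2) would apply with $\ell=m(E)-1$ and give a contradiction.
In (3), part (2) for all $a\leq b$ forces $m(E)=\infty$.
In (4), apply Lemma \ref{lem:parity} to a point $(k,F,0)$.
\end{proof}

Theorem \ref{thm:intro} is the case $\C=\IndCoh(X)$ and $E=\OO_X$, by Example \ref{ex:schemes} and Remark \ref{rem:m}.

\begin{example}
Let $\LL\to\Perf(X)$ be a non-empty Lagrangian.
\begin{enumerate}
\item If $X$ is an abelian variety of dimension $d\geq2$, then $\chi(\OO_X)=0$ and $m(X)=\lceil d/2\rceil$.
So $\Syz(X)^{[a,b]}$ has a Lagrangian enhancement exactly when $b-a\leq\lceil d/2\rceil-2$.
\item If $X$ is irreducible holomorphic symplectic of dimension $2n\geq4$, then $\chi(\OO_X)=n+1$.
For odd $n$ we have $m(X)=n+1$, so the range is $b-a\leq n-1$.
For even $n$, no $\Syz(X)_w$ with $w\geq1$ has a Lagrangian enhancement.
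\end{enumerate}
\end{example}

Because $E$ is arbitrary, we can also say what survives when the parity condition fails.

\begin{corollary}\label{cor:odd}
In the setting of Theorem \ref{thm:main}, assume that $\chi(E,E)$ is odd.
If $w$ is odd, the image of $\Syz(E)_w(k)$ in $\M$ is disjoint from the image of every Lagrangian.
If $w\geq2$ is even, $\Syz(E)_w$ has a smooth cover which admits a Lagrangian enhancement.
\end{corollary}

\begin{proof}
The first claim is Lemma \ref{lem:parity}.
Let $w=2v$.
The morphism $B\GL_v\to B\GL_w$ given by $W\mapsto W\oplus W$ is smooth and surjective.
So is its base change $\Syz(E\oplus E)_v\to\Syz(E)_w$.
The number $\chi(E\oplus E,E\oplus E)=4\chi(E,E)$ is even, and $d\geq4$ by Remark \ref{rem:m}(3).
Hence Theorem \ref{thm:main}(1) applies to $E\oplus E$.
\end{proof}

\section{Comparison with the work of Fantechi--Mir\'o-Roig}\label{sec:FMR}

The results of \cite{FMR25} concern K3 surfaces.
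Here we give their counterpart for an abelian surface $X$, where $m(X)=1$.

\subsection{Syzygies along a curve}

Let $Y\subset\Pic^0(X)$ be a smooth locally closed curve, and $\mathcal{P}$ the Poincar\'e bundle on $X\times Y$.
Consider the functor
\[
\Phi\colon\QCoh(Y)\to\QCoh(X),\qquad T\mapsto p_{X*}(\mathcal{P}\otimes p_Y^*T).
\]
It sends the skyscraper sheaf $k_y$ to the line bundle $\mathcal{P}_y$.
Write $\M_Y=\M_{\QCoh(Y)}$.
For projective $Y$, the first assertion below is, up to Fourier--Mukai transform, a case of the theorem of Katzarkov--Pandit--Spaide on pushforward from a divisor \cite[Theorem 1.22]{KPS21}.
See also \cite{BP00} for a classical precursor.

\begin{proposition}\label{prop:curve}
The morphism $\Phi\colon\M_Y\to\Perf(X)$ is Lagrangian.
Hence $\M_Y\star\LL\to\Perf(X)$ is Lagrangian for every Lagrangian $\LL$.
If $0\in Y$, then $\Syz(X)\to\Perf(X)$ factors through it.
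\end{proposition}

\begin{proof}
The functor $\Phi$ is right adjoint to $f=p_{Y*}(\mathcal{P}^{-1}\otimes p_X^*(-))[2]$, which preserves perfect complexes.
We apply Lemma \ref{lem:criterion} to the skyscraper sheaves $k_y$.
By the Hochschild--Kostant--Rosenberg theorem, $\HH_n(Y)=0$ for $n\geq2$.
So $\HC_2^-(Y)=0$, which gives (1).
The functor $\Phi$ is pushforward to $\Pic^0(X)$ followed by Mukai's equivalence \cite{Muk81}.
For $y\neq y'$, all the groups in (2) therefore vanish.
For $y=y'$, the map in (2) is the inclusion of $k\oplus T_yY$ in the exterior algebra on $T_y\Pic^0(X)$, which has dimension $4$.
Condition (3) holds because a perfect complex on $Y\times Y$ with zero fibers is zero.

The second assertion follows from Lemma \ref{lem:star}.
For the third, use the morphism $\Perf(k)\to\M_Y$ given by $W\mapsto W\otimes k_0$.
\end{proof}

\begin{corollary}\label{cor:normal}
Let $X$ be a normal projective Calabi--Yau variety of any dimension $d>0$, and let $\LL\to\Perf(X)$ be a non-empty Lagrangian.
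Then $\Syz(X)\to\Perf(X)$ factors through a Lagrangian if and only if $\chi(\OO_X)$ is even.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(4) and Remark \ref{rem:m}, we may assume that $d=2$ and $\mathrm{H}^1(X,\OO_X)\neq0$.
By Proposition \ref{prop:curve}, it is enough to show that $X$ is then an abelian surface.

Since $X$ is normal, $\Pic^0(X)$ is an abelian variety, and the Albanese morphism from $X$ to its dual induces an isomorphism on $\mathrm{H}^1(\OO)$.
The cup product on $\mathrm{H}^1(X,\OO_X)$ is non-zero by Serre duality, so the image of this morphism is a surface.
Hence the minimal resolution $X'$ of $X$ has a non-zero regular $2$-form.
On the other hand, $-K_{X'}$ is effective, because $K_X$ is trivial and the resolution is minimal.
So $K_{X'}$ is trivial.
As $X'$ is irregular, it is an abelian surface.
It has no curves of negative self-intersection, so $X'=X$.
\end{proof}

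For a general object with $m(E)=1$, we do not decide whether $\Syz(E)$ factors through a Lagrangian.
Theorem \ref{thm:main} only says that such a Lagrangian cannot have the same classical truncation.

\subsection{Classical Lagrangians on abelian surfaces}

Let $X$ and $Y$ be as in Proposition \ref{prop:curve}.
Let $L\subset\Spl(X)$ be a smooth, connected, locally closed Lagrangian subspace.
We assume that
\begin{equation}\label{eq:vanishing}
\mathrm{H}^i(X,F\otimes\mathcal{P}_y^{-1})=0\qquad\text{for all } i>0,\ F\in L,\ y\in Y.
\end{equation}
This replaces the hypothesis $\mathrm{H}^1(F)=0$ of \cite{FMR25}.

\begin{theorem}\label{thm:abelian}
Let $w\geq1$.
Consider the triples $(T,F,g)$, where $T$ is a sheaf of length $w$ on $Y$, $F\in L$, and $g\colon\Phi(T)\to F$ is a surjection such that $\Ext^0(\Phi(T),\ker g)=0$.
They are parametrized by a smooth algebraic space $G$, which is empty or of pure dimension $\dim L+w\chi(F)$.
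The assignment $(T,F,g)\mapsto\ker g$ defines a morphism $G\to\Spl(X)$.
It is injective on $k$-points, and its differential at every point is an isomorphism onto a Lagrangian subspace.
\end{theorem}

\begin{proof}
Let $\LL$ be the preimage of $L$ in the classical stack of simple sheaves.
It is a $\mathbb{G}_m$-gerbe over $L$, hence a smooth Artin stack.
We first check that $\LL\to\Perf(X)$ is Lagrangian.
On $\Ext^1(F,F)$, the form $\omega$ is a non-zero multiple of Mukai's form, since $\Ext^2(F,F)$ is one-dimensional.
So the pullback of $\omega$ to a smooth atlas of $\LL$ is zero.
Closed $2$-forms of degree $0$ satisfy smooth descent and form a discrete space on a smooth scheme.
Hence the pullback of $\omega$ to $\LL$ is zero.
At a point $F$, the space $\mathrm{H}^*(\mathbb{T}_{\LL,F}[-1])=k\oplus T_FL[-1]$ injects into $\Ext^*(F,F)$ and has half its dimension.
Non-degeneracy follows by the dimension count in the proof of Lemma \ref{lem:criterion}.

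The triples in the statement are the $k$-points of an open substack $N\subset\M_Y\star\LL$, which is Lagrangian by Proposition \ref{prop:curve}.
Fix a triple, and put $P=\Phi(T)$ and $S=\ker g$.
The bundle $P$ is an iterated extension of $w$ line bundles $\mathcal{P}_y$.
By \eqref{eq:vanishing}, $\Hom(P,F)$ is a vector space of dimension $w\chi(F)$ in degree $0$.
At this point there is a fiber sequence
\[
\Hom(P,F)\to\mathbb{T}_N\to\Hom_Y(T,T)[1]\oplus\mathbb{T}_{\LL,F}.
\]
The outer terms lie in degrees $\leq0$, and $\chi(T,T)=0$.
So $N$ is a smooth classical stack of dimension $w\chi(F)+\dim L-1$.

Let $(T',F',g')$ be a second triple, with associated sheaves $P'$ and $S'$.
By \eqref{eq:vanishing} and Serre duality, $\Ext^i(F,P')=0$ for $i\leq1$.
Hence restriction is a bijection $\Ext^0(P,P')\to\Ext^0(S,P')$.
In particular $S\neq0$, and every map $S\to S'$ extends uniquely to a map of the two short exact sequences.
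Moreover, $\Phi$ is fully faithful on the abelian category of sheaves of finite length.
So isomorphisms $S\simeq S'$ correspond bijectively to isomorphisms of triples.

Next, an endomorphism of $S$ extends to $P$ and induces a scalar on the simple sheaf $F$.
After subtracting this scalar, the extension factors through a map $P\to S$, which is zero by assumption.
So $S$ is simple, and the automorphism group of each triple is $\mathbb{G}_m$.
Thus $N$ is a $\mathbb{G}_m$-gerbe over a smooth algebraic space $G$ of the stated dimension, and $G\to\Spl(X)$ is injective on $k$-points.

Finally, since $N$ is Lagrangian, the relative tangent complex of $N\to\Perf(X)$ is $\mathbb{L}_N[-1]$.
As $N$ is smooth, its fibers lie in degrees $\geq1$.
So the tangent space $\mathrm{H}^0(\mathbb{T}_N)$ of $G$ injects into $\Ext^1(S,S)$.
Its image is Lagrangian by Lemma \ref{lem:image}.
\end{proof}

\begin{remark}
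Suppose that $0\in Y$.
The triples with $T=W\otimes k_0$ are the pairs $(F,W)$ in which $W\subset\mathrm{H}^0(F)$ is a generating subspace of dimension $w$, as in \cite{FMR25}.
When they exist, they form a family of dimension $\dim L+w(\chi(F)-w)$.
So on an abelian surface the ordinary syzygy sheaves have codimension $w^2$ in the Lagrangian $G$.
\end{remark}

\begin{thebibliography}{PTVV13}

\bibitem[BD19]{BD19} C. Brav and T. Dyckerhoff, \emph{Relative Calabi--Yau structures}, Compos. Math. \textbf{155} (2019); arXiv:1606.00619.

\bibitem[BD21]{BD21} C. Brav and T. Dyckerhoff, \emph{Relative Calabi--Yau structures II: shifted Lagrangians in the moduli of objects}, Selecta Math. \textbf{27} (2021); arXiv:1812.11913.

\bibitem[BP00]{BP00} U. Bruzzo and F. Pioli, \emph{Complex Lagrangian embeddings of moduli spaces of vector bundles}, arXiv:math/0010249.

\bibitem[Cal15]{Cal15} D. Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. \textbf{643} (2015); arXiv:1306.3235.

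\bibitem[Efi20]{Efi20} A. I. Efimov, \emph{Homotopy finiteness of some DG categories from algebraic geometry}, J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem[FMR25]{FMR25} B. Fantechi and R. M. Mir\'o-Roig, \emph{Lagrangian subspaces of the moduli space of simple sheaves on K3 surfaces}, Mediterr. J. Math. (2025); arXiv:2306.05338.

\bibitem[FT85]{FT85} B. Feigin and B. Tsygan, \emph{Additive $K$-theory and crystalline cohomology}, Funct. Anal. Appl. \textbf{19} (1985).

\bibitem[Goo85]{Goo85} T. G. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985).

\bibitem[Hen18]{Hen18} B. Hennion, \emph{Tangent Lie algebra of derived Artin stacks}, J. Reine Angew. Math. \textbf{741} (2018).

\bibitem[JS19]{JS19} D. Joyce and P. Safronov, \emph{A Lagrangian Neighbourhood Theorem for shifted symplectic derived schemes}, Ann. Fac. Sci. Toulouse Math. \textbf{28} (2019); arXiv:1506.04024.

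\bibitem[Kad80]{Kad80} T. Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys \textbf{35} (1980).

\bibitem[KL23]{KL23} B. Keller and J. Liu, \emph{Relative Calabi--Yau structures and ice quivers with potential}, arXiv:2307.16222.

\bibitem[KPS21]{KPS21} L. Katzarkov, P. Pandit and T. Spaide, \emph{Calabi--Yau structures, spherical functors, and shifted symplectic structures}, Adv. Math. \textbf{392} (2021); arXiv:1701.07789.

\bibitem[LM26]{LM26} E. Lampetti and L. Morstabilini, \emph{Shifted Lagrangian structures and syzygies on Calabi--Yau varieties}, arXiv:2611.14453.

\bibitem[Muk81]{Muk81} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).

\bibitem[Muk84]{Muk84} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984).

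\bibitem[PTVV13]{PTVV13} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES \textbf{117} (2013).

\bibitem[TV07]{TV07} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{40} (2007).

\bibitem[VdB15]{VdB15} M. Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. \textbf{21} (2015); arXiv:1008.0599.

\end{thebibliography}

\end{document}
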